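\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\re}{\operatorname{Re}}
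\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\tp}[1]{{}^t\!#1}

\title{A direct proof of the New Way integral representation for $\mathrm{Sp}(2n)\times\mathrm{GL}(k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n$ be even. A theorem of Jin and Yan represents the $L$-function for $\Sp_{2n}\times\GL_k$ by an integral that unfolds to a non-unique model. We give a short proof that is independent of the generalized doubling integral. Passing from $k-1$ to $k$ convolves the unramified kernel with the generating function of the standard $L$-factor, and this follows from two formulas for the volume of an intersection of lattices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{JY}, Jin and Yan extended the New Way integral of Piatetski-Shapiro and Rallis \cite{PSR88} from $\Sp_{2n}\times\GL_1$ to $\Sp_{2n}\times\GL_k$, for $n$ even. The case $n=k=2$ had been proposed by Ginzburg and Soudry \cite{GS20} and treated by Yan \cite{Yan}. We begin with the construction.

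Let $F$ be a number field with ad\`ele ring $\A$. Let $\pi$ and $\tau$ be irreducible unitary cuspidal automorphic representations of $\Sp_{2n}(\A)$ and $\GL_k(\A)$. A symmetric matrix $T\in\GL_n(F)$ determines a quadratic character $\chi_T$ and theta series $\theta^\Phi$. Let $E(\cdot;f_s)$ be a Siegel Eisenstein series on $\Sp_{2kn}(\A)$ induced from the Speh representation $\Delta(\tau\otimes\chi_T,n)$. For a cusp form $\phi$ in $\pi$, the integral is
\begin{equation}\label{eq:Z}
\ZZ(\phi,\theta^\Phi,f_s)=\int_{\Sp_{2n}(F)\backslash\Sp_{2n}(\A)}\int_{U(F)\backslash U(\A)}\phi(h)\,\theta^\Phi(uh)\,E(uh;f_s)\,du\,dh.
\end{equation}
Here $U$ is the unipotent radical of a parabolic subgroup with Levi factor $\GL_n^{k-1}\times\Sp_{2n}$, and we have absorbed a character of $U$ into $\theta^\Phi$. Full definitions are in Section~\ref{sec:prelim}. Outside a finite set $S$ of places, the Eisenstein series is normalized by $d^S(s)=\prod_{v\notin S}d_v(s)$, where
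\begin{equation}\label{eq:d}
d_v(s)=L\big(s+\tfrac{n+1}2,\tau_v\otimes\chi_T\big)\prod_{r=1}^{n/2}L(2s+2r,\tau_v,\wedge^2)\,L(2s+2r-1,\tau_v,\Sym^2).
\end{equation}
Our goal is a simpler proof of the main theorem of Jin and Yan.

\begin{thm}[{\cite[Theorem 1.2]{JY}}]\label{thm:main}
Let $n$ be even and $k\ge1$. One can choose a diagonal $T$, a nonzero $\phi$, and $\Phi$, $f_s$ so that
\begin{equation}\label{eq:main}
\ZZ\big(\phi,\theta^\Phi,d^S(s)f_s\big)=L^S\big(s+\tfrac12,\pi\times\tau\big)\,\ZZ_S(\phi,\theta^\Phi,f_s),
\end{equation}
where the integral $\ZZ_S$ over the places in $S$, defined in \eqref{eq:ZS}, is meromorphic in $s$. Given $s_0\in\C$, the choice can be made so that $\ZZ_S$ is holomorphic and nonzero near $s_0$.
\end{thm}

We obtain the identity and the meromorphy for all data unramified outside $S$. For $k\ge2$, we can take $\ZZ_S$ entire in the last assertion. The normalizing factor printed in \cite[\S2.4]{JY} has $k$ where \eqref{eq:d} has $n$, and \cite[\S4]{JY} writes the factor for $\Sp_{4kn}$ instead. Since \eqref{eq:main} determines $d^S(s)$, the correct reading is \eqref{eq:d}. For $n=k=2$ it is the factor used in \cite{Yan}.

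We now describe the proof. The main difficulty is the unramified computation. Jin and Yan compare their local integral with the generalized doubling integral on $\Sp_{4kn}$, and then quote its evaluation \cite[Theorem 29]{CFGK}. That evaluation requires a long reduction to Rankin--Selberg integrals for general linear groups. We need neither step. For $g$ in a symplectic group with self-dual lattice $\Lambda$, put $\|g\|=[\Lambda:\Lambda\cap g\Lambda]$. The spherical section for $k$ is the convolution of the section for $k-1$ with a power of $\|\cdot\|$. The relevant Fourier coefficient of this power is again a power of $\|\cdot\|$, now on $\Sp_{2n}$, where it generates the standard $L$-factor. Thus each Satake parameter of $\tau_v$ contributes one standard $L$-factor of $\pi_v$. Besides the zeta function counting sublattices, the only evaluations we quote are the Siegel series of the zero matrix and of a unimodular matrix.

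The other two steps are also shorter. In the unfolding we treat the orbits of the Eisenstein series and of the theta series together, and one argument removes all the degenerate terms. At the places in $S$, one choice of data makes the integrand compactly supported. This avoids the Dixmier--Malliavin theorem and the continuation of archimedean integrals.

Several of the ideas are older. Generating functions were applied to non-unique models in \cite{PSR88,BFG}, and the first step of our induction is the computation of \cite{PSR88}. The Satake transform of $\|\cdot\|^{-t}$, which we rederive, is due to B\"ocherer \cite{Bo} and to Piatetski-Shapiro and Rallis \cite{PSR87}. Comparing such norm functions on a group and on a subgroup is the method of Murase and Sugano \cite{MS91,MS94}, and \eqref{eq:pullback} is a local form of the pullback formula for Eisenstein series \cite{Ga,GS21}. The closest recent work is that of Loh and Pikaz \cite{LP}. They express the spherical $(k,c)$-function on $\GL_{kc}$ as a Fourier coefficient of a $k$-fold convolution, and Theorem~\ref{thm:unr} can be viewed as a symplectic counterpart. Lemma~\ref{lem:GL} is essentially their Lemma 4.2. Sections supported on the open cell are used as in \cite{GRS,JY}.

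Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:global} states the basic identity and the unramified formula, and deduces Theorem~\ref{thm:main} from them. They are proved in Sections~\ref{sec:unfold} and~\ref{sec:unr}. As in \cite{JY}, we write for $k\ge2$. Remark~\ref{rem:k1} covers $k=1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
For an $F$-group $C$ put $[C]=C(F)\backslash C(\A)$. Let $X_j,Y_j$ $(1\le j\le k)$ be copies of $F^n$, with $X_j$ and $Y_j$ paired by $\langle x,y\rangle=\tp xy$. Define symplectic spaces and groups by
\[
V_0=0,\qquad V_j=X_j\oplus V_{j-1}\oplus Y_j,\qquad G_j=\Sp(V_j),\qquad G=G_1\subset G_2\subset\dots\subset G_k.
\]
Let $R_j$ be the unipotent radical of the stabilizer of $X_j$ in $G_j$. Put $U_j=R_2\cdots R_j$ (so $U_1=1$), $U=U_k$ and $H=UG$. We regard functions on $G$ as left $U$-invariant functions on $H$. The Siegel parabolic subgroup $P_1$ of $G$ has unipotent radical $N=R_1$. Elements of $P_1$ and $R_2$ are written
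\begin{equation}\label{eq:u}
\mm(a)=\begin{bmatrix}a&\\&\tp a^{-1}\end{bmatrix},\qquad
\nn(w)=\begin{bmatrix}1&w\\&1\end{bmatrix},\qquad
u(x,y,z)=\left[\begin{smallmatrix}1&x&y&z\\&1&0&\tp y\\&&1&-\tp x\\&&&1\end{smallmatrix}\right],
\end{equation}
with $w$ and $z+y\,\tp x$ symmetric. For $u\in U$ and $j\ge3$, let $u_j\in\Mat_n$ be the block of $u$ that maps $X_{j-1}$ to $X_j$.

Put $E_1=X_1$ and $E_j=Y_j$ for $j\ge2$. Let $P\subset G_k$ be the stabilizer of the Lagrangian $\LL=E_1\oplus\dots\oplus E_k$. The complement $Y_1\oplus X_2\oplus\dots\oplus X_k$ determines a Levi factor $\GL(\LL)$ and an opposite unipotent radical $N_P^-$. Set $U'=U\cap\GL(\LL)$ and $U^0=U\cap N_P^-$. Then $U'$ is the unipotent radical attached to the flag $E_1\subset E_1\oplus E_2\subset\cdots$. We have $U=U'U^0$ and $N_P^-=U^0N^-$, where $N^-\subset G$ is opposite to $N$.

\subsection{Theta series}
Fix a nontrivial character $\psi$ of $F\backslash\A$. Put $\psi_T(z)=\psi(\tr Tz)$ and let $\chi_T$ be the Hilbert symbol $(\,\cdot\,,(-1)^{n/2}\det T)$. As $n$ is even, $R_2(\A)G(\A)$ has a Weil representation $\omega$ on $\mathcal S(\Mat_n(\A))$. It satisfies
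\begin{equation}\label{eq:weil}
\begin{aligned}
\omega(u(x,0,0)\mm(a))\Phi(\xi)&=\chi_T(\det a)|\det a|^{n/2}\,\Phi((\xi+x)a),\\
\omega(u(0,y,z)\nn(w))\Phi(\xi)&=\psi_T(z+2\xi\,\tp y+\xi w\,\tp\xi)\,\Phi(\xi).
\end{aligned}
\end{equation}
We view $\xi$ as a map $X_1\to X_2$. Extend $\omega$ to $H(\A)$ by letting $u\in R_j(\A)$ act by the scalar $\psi(\tr u_j)$ for $j\ge3$. Then $\theta^\Phi(g)=\sum_{\xi\in\Mat_n(F)}\omega(g)\Phi(\xi)$ is a function on $[H]$.

\subsection{Representations of $(k,n)$ type}
Let $\MM=\bigoplus_i\MM_i$ be a graded $F$-space of dimension $kn$. Let $C$ be the group of all $1+x$ such that $x\MM_j\subset\bigoplus_{i<j}\MM_i$ for every $j$. An endomorphism $e$ with $e\MM_i\subset\MM_{i+1}$ gives a character $\psi_e(c)=\psi(\tr ec)$ of $[C]$. For $\varphi$ in the Speh representation $\Delta=\Delta(\tau\otimes\chi_T,n)$ of $\GL(\MM)(\A)$, put
\[
\varphi_e(g)=\int_{[C]}\varphi(cg)\psi_e(c)\,dc.
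\]
The principal example is $\MM_j=E_j$ and $C=U'$, with $e=2T$ on $E_1$ and $e=-1_n$ on $E_2,\dots,E_{k-1}$. In this case we write $\psi'$ for $\psi_e$ and $W_\varphi$ for $\varphi_e$. We use two standard facts, for which see \cite[\S2.2]{CFGK} and \cite{CFGoK}.
\begin{itemize}
\item[(S1)] If $\tau_v\otimes\chi_T$ is induced from unramified characters $\chi_1,\dots,\chi_k$, then the irreducible representation $\Delta_v$ is parabolically induced from the character $\bigotimes_j\chi_j\circ\det$ of $\GL_n(F_v)^k$.
\item[(S2)] $W_\varphi\neq0$ for some $\varphi\in\Delta$. For $v$ as in (S1), the space $\Hom_{U'(F_v)}(\Delta_v,\psi'^{-1})$ is one-dimensional.
\end{itemize}

\begin{lem}\label{lem:speh}
Suppose that $e$ is injective on $\MM_2,\dots,\MM_{k-1}$, and let $B$ be its kernel on $\MM_1$. Then $\varphi_e$ is left invariant under the adelic points of $C_B=1+\Hom(\MM_1/B,B)$.
\end{lem}

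\begin{proof}
First we show, for any grading and any $e$, that $\varphi_e\ne0$ implies $e^k=0$. Take $v$ as in (S1). Then $\Delta_v$ has a nonzero $(C,\psi_e^{-1})$-equivariant functional. By \cite[\S6]{BZ}, $\psi_e$ is trivial on the stabilizer in $C(F_v)$ of some flag of type $(n^k)$. By the Bruhat decomposition we may move this flag by $C(F_v)$ to a flag of graded subspaces. Its parabolic subalgebra $\mathfrak p$ is then graded, so $\tr(e\mathfrak p)=0$. Hence $e$ lies in the nilradical of $\mathfrak p$, and $e^k=0$.

To prove the lemma we may therefore assume $e^k=0$. Then $e\MM_0\subset B$, so $C_B$ commutes with $e$ and we can expand $\varphi_e$ along $[C_B]$. The Fourier coefficients are the $\varphi_{e+\lambda}$ with $\lambda\in\Hom(B,\MM_1/B)$, formed for the grading in which $\MM_1$ is split into $B$ followed by a complement. If $\lambda\ne0$, then $(e+\lambda)^k|_B=e^{k-1}\lambda\ne0$. So only the constant term remains.
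\end{proof}

\subsection{Eisenstein series}
Let $f_s$ be a smooth holomorphic section of the normalized induction $\mathrm{Ind}_{P(\A)}^{G_k(\A)}(\Delta|\det|^s)$, viewed as a scalar function. The series $E(g;f_s)=\sum_{\gamma\in P(F)\backslash G_k(F)}f_s(\gamma g)$ converges absolutely for $\re s\gg0$. It continues to a meromorphic family of continuous maps from smooth sections to functions of moderate growth \cite{La}. Hence \eqref{eq:Z} is meromorphic in $s$. So is $d^S(s)$, by \cite{Sha}.

To recover the notation of \cite{JY}, reverse the basis of each $Y_j$. Our $T$, $U$, $U^0$ and $f_s(g)$ become their $T_0$, $N_{n^{k-1},kn}$, $N^0_{n^{k-1},kn}$ and $f_s(\eta g)$, and $\psi(\sum_j\tr u_j)$ becomes their $\psi_k$. They also use a variant of $\psi_k$ with $2T$ inside the traces. It is conjugate to ours by a rational element of $\prod_{j\ge3}\GL(X_j)$, which only translates the section at the bad places.

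\section{The global zeta integral and statement of theorems}\label{sec:global}

For a smooth vector $\phi$ of $\pi$, put
\[
\phi_T(h)=\int_{[\Sym_n]}\phi(\nn(z)h)\psi_T(z)\,dz.
\]
By Li \cite{Li}, a nonzero cusp form has $\phi_T\ne0$ for some invertible $T$. Conjugating by $\GL_n(F)$ and translating $\phi$, we can arrange that $T$ is diagonal and $\phi_T(1)\ne0$.

Let $S$ be a finite set containing the archimedean and dyadic places, outside which all data are unramified. That is, for $v\notin S$ the character $\psi_v$ has conductor $\OO_v$, $\tau_v$ is unramified, $T\in\GL_n(\OO_v)$, the vectors $\phi$ and $f_s$ are spherical, and $\Phi$ has the factor $\Phi^0=\mathbf 1_{\Mat_n(\OO_v)}$. (In \cite{JY}, $S$ is exactly the set of bad places for $\pi,\tau,\psi$ and $6T$. To meet this convention, replace $T$ by $c^2T$ and translate $\phi$ by $\mm(c^{-1}1_n)$, for a sufficiently divisible integer $c$.) Outside $S$, all Haar measures give the integral points volume $1$. Set
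\[
f_{W,s}(g)=\int_{[U']}f_s(ug)\psi'(u)\,du.
\]

\begin{prop}\label{prop:unfold}
For $\re s\gg0$ we have, with absolute convergence,
\begin{equation}\label{eq:unfold}
\ZZ(\phi,\theta^\Phi,f_s)=\int_{N(\A)\backslash G(\A)}\int_{U^0(\A)}\phi_T(h)\,\omega(uh)\Phi(1_n)\,f_{W,s}(uh)\,du\,dh.
\end{equation}
\end{prop}

With $F_S=\prod_{v\in S}F_v$, define
\begin{equation}\label{eq:ZS}
\ZZ_S(\phi,\theta^\Phi,f_s)=\int_{N(F_S)\backslash G(F_S)}\int_{U^0(F_S)}\phi_T(h)\,\omega(uh)\Phi_S(1_n)\,f_{W,s}(uh)\,du\,dh.
\end{equation}
For $v\notin S$, the functional in (S2) is nonzero on the spherical vector, by Lemma~\ref{lem:GL} below. Hence $f_{W,s}(g)=f_{W,s}(g_S)\prod_{v\notin S}f^0_{v,s}(g_v)$, where $f^0_{v,s}$ is the spherical section in the local model, with $f^0_{v,s}(1)=1$.

\begin{thm}\label{thm:unr}
Let $v\notin S$, and let $\re s$ exceed a constant independent of $v$. There is an integrable bi-$G(\OO_v)$-invariant function $\mathcal D_{v,s}$ on $G(F_v)$ which acts on the spherical vector of $\pi_v$ by $L(s+\frac12,\pi_v\times\tau_v)$ and satisfies, for all $h\in G(F_v)$,
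\begin{equation}\label{eq:unr}
d_v(s)\int_{U^0(F_v)}\omega(uh)\Phi^0(1_n)\,f^0_{v,s}(uh)\,du=\int_{\Sym_n(F_v)}\mathcal D_{v,s}(\nn(z)h)\,\psi_T^{-1}(z)\,dz.
\end{equation}
\end{thm}

The places in $S$ are handled all at once.

\begin{prop}\label{prop:S}
Suppose $\phi_T(1)\ne0$, and let $s_0\in\C$. There are $\Phi$ and $f_s$, unramified outside $S$, for which $\ZZ_S$ is entire and nonzero at $s_0$.
\end{prop}

\begin{proof}
Take $\Phi_S$ with $\Phi_S(1_n)\ne0$. By (S2) and Lemma~\ref{lem:GL}, there is $\varphi\in\Delta$, spherical outside $S$, with $W_\varphi(1)\ne0$. For $\alpha\in\mathcal S(\Mat_n(F_S))$, replace $\varphi$ by $\int\alpha(y)\Delta(u(0,y,0))\varphi\,dy$. This multiplies $W_\varphi(\mm(a))$ by $\int\alpha(y)\psi_T(-2a\,\tp y)\,dy$, which is an arbitrary Schwartz function of $a$. So we can make $a\mapsto W_\varphi(\mm(a))$ a nonnegative bump function supported as close to $1_n$ as we like.

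Let $\beta$ be a nonnegative bump function at the identity of $N_P^-(F_S)$. Choose $f_s$ so that at $S$ it is supported in $PN_P^-$, and so that its value in $\Delta$ at $b\in N_P^-(F_S)$ is $\beta(b)\varphi$. Since $N_P^-=U^0N^-$, integration over the open cell of $G(F_S)$ gives, up to a positive constant,
\[
\ZZ_S=\int_{\GL_n(F_S)}\int_{N_P^-(F_S)}\phi_T(\mm(a)b)\,\omega(\mm(a)b)\Phi_S(1_n)\,|\det a|^{s-\frac{kn+1}2}\,W_\varphi(\mm(a))\beta(b)\,db\,d^\times a.
\]
The integrand has compact support, so $\ZZ_S$ is entire. At $s=s_0$ the first three factors are continuous and nonzero at $(a,b)=(1,1)$. Hence the integral is nonzero when the supports are small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\re s\gg0$. By Proposition~\ref{prop:unfold}, $\ZZ$ is the limit of $\ZZ_{S'}$ over finite sets $S'\supset S$. Let $v\notin S'$ and $h'\in G(F_{S'})$. By \eqref{eq:unr}, the integration at $v$ in $d_v(s)\ZZ_{S'\cup\{v\}}$ produces
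\[
\int_{G(F_v)}\phi_T(h'h)\,\mathcal D_{v,s}(h)\,dh=L\big(s+\tfrac12,\pi_v\times\tau_v\big)\,\phi_T(h').
\]
This integral converges absolutely because $\phi$ is bounded. Thus $d_v(s)\ZZ_{S'\cup\{v\}}=L(s+\frac12,\pi_v\times\tau_v)\ZZ_{S'}$, and \eqref{eq:main} follows for all data unramified outside $S$. The data of Proposition~\ref{prop:S} give the last assertion of the theorem. They also show that $L^S(s+\frac12,\pi\times\tau)$ is meromorphic. By \eqref{eq:main}, every $\ZZ_S$ is then meromorphic.
\end{proof}

\begin{rem}\label{rem:k1}
For $k=1$, the case of \cite{PSR88}, the group $U$ is trivial and $\Delta$ is a character. Section~\ref{sec:unfold} applies with the single Lagrangian $X_1$, and the invariance that Lemma~\ref{lem:speh} provides there is automatic. Section~\ref{sec:unr} is unchanged. In Proposition~\ref{prop:S}, the cut-off in $a$ must now come from a bump function $\Phi_S\in C_c^\infty(\GL_n(F_S))$. Expand $b\mapsto\beta(b)\omega(b)^{-1}\Phi_S$ as an absolutely convergent series $\sum_i\beta_i\otimes\Phi_i$ in the projective tensor product, with the $\beta_i$ supported in a fixed compact set. By continuity of the Eisenstein series, the sum of the corresponding global integrals converges locally uniformly after clearing poles. It equals $L^S/d^S$ times a compactly supported integral as above, which is entire and nonzero at $s_0$. So $L^S$ and all $\ZZ_S$ are meromorphic, and for some $i$ the integral $\ZZ_S$ has order at most $0$ at $s_0$. Multiplying that section by a power of $s-s_0$ completes the proof.
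\end{rem}

\section{The basic identity}\label{sec:unfold}

We prove Proposition~\ref{prop:unfold}. For a rational Lagrangian $\MM=\gamma^{-1}\LL$ put $f_\MM(g)=f_s(\gamma g)$, so that $E=\sum_\MM f_\MM$. By the Bruhat decomposition, every $H(F)$-orbit of Lagrangians has a representative
\[
\MM=X_1\oplus\bigoplus_{j\ge2}(A_j\oplus A_j^\perp),
\]
where $A_j\subset X_j$ and $A_j^\perp\subset Y_j$ is its annihilator. Let $U_\MM$ be the group of $u\in U$ that stabilize $\MM$ and whose block from $X_1$ to $X_2$ is zero. The stabilizer of $\MM$ in $H$ is generated by $U_\MM$, by $P_1$, and by the $u(x,0,0)$ with $xX_1\subset A_2$.

By \eqref{eq:weil}, this stabilizer permutes the terms of the theta series through $\xi\mapsto(\xi+x)a$. Each orbit has a representative $\xi$ with $\xi X_1\cap A_2=0$, and the stabilizer of such a $\xi$ is $H_{\MM,\xi}=U_\MM N\{\mm(a):\xi a=\xi\}$. Hence
\begin{equation}\label{eq:orbits}
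\ZZ=\sum_{(\MM,\xi)}\int_{H_{\MM,\xi}(F)\backslash H(\A)}\phi(g)\,\omega(g)\Phi(\xi)\,f_\MM(g)\,dg.
\end{equation}

We check absolute convergence, writing $\hgt$ for the usual heights and $\kappa$ for constants independent of $s$. The function $\sum_\xi|\omega(uh)\Phi(\xi)|$ is left $U(F)P_1(F)$-invariant and is $O(\hgt(h)^\kappa)$. Suppose $\gamma\in H(F)$ carries a Lagrangian $\MM'$ to its representative. The coset $U(F)P_1(F)\gamma$ is determined by the Lagrangian that $\MM'$ induces in $V_1$, so it contains an element of height $O(\hgt(\MM')^\kappa)$. Moderate growth of $\Delta$ gives $|f_{\MM'}(g)|\ll_s\hgt(g)^{O_s(1)}\hgt(\MM')^{\kappa-\re s}$. As $\phi$ decreases rapidly, \eqref{eq:orbits} is dominated by a multiple of $\sum_{\MM'}\hgt(\MM')^{\kappa-\re s}$, which is finite for $\re s\gg0$.

Fix $(\MM,\xi)$. Put $B=\ker\xi\subset X_1$, and let $N_B$ be the unipotent radical of the stabilizer of $B$ in $G$. Then $U_\MM N_B$ is normal in $H_{\MM,\xi}$. By \eqref{eq:weil}, the functional $\Phi\mapsto\Phi(\xi)$ is invariant under $N_B(\A)$ and transforms under $U_\MM(\A)$ by a character $\psi_\xi$. So the term of $(\MM,\xi)$ has the inner integral
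\begin{equation}\label{eq:inner}
\int_{[N_B]}\phi(bg)\,f_{\MM,\xi}(bg)\,db,\qquad\text{where}\quad f_{\MM,\xi}(g)=\int_{[U_\MM]}f_\MM(ug)\psi_\xi(u)\,du.
\end{equation}
Grade $\MM$ by
\[
\MM_{3-j}=A_j\ \ (j\ge3),\qquad\MM_1=A_2\oplus X_1,\qquad\MM_j=A_j^\perp\ \ (j\ge2).
\]
Restriction to $\MM$ maps $U_\MM$ onto the group $C$ of this grading, and $f_\MM$ is left invariant under the adelic points of the kernel. Thus $f_{\MM,\xi}=0$ unless $\psi_\xi$ descends to a character $\psi_e$ of $[C]$. In that case $f_{\MM,\xi}$ is given by a coefficient $\varphi_e$ of $\Delta$.

To find $e$, take $p\in\MM_j$ with $1\le j<k$, and $x\in X_{j+1}$. The map $w\mapsto w+\langle x,w\rangle p+\langle p,w\rangle x$ lies in $U_\MM$, and $\psi_e$ takes the value $\psi(\langle x,ep\rangle)$ on it. Comparing with $\psi_\xi$ for adelic $x$, we obtain in $Y_{j+1}=F^n$
\[
ep=-p\quad(j\ge2),\qquad e(a,p_1)=2T(a+\xi p_1)\quad(a\in A_2,\ p_1\in X_1).
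\]
So $e$ is injective on $\MM_2,\dots,\MM_{k-1}$, and its kernel on $\MM_1$ is $B$. The group $N_B$ acts on $\MM$ through $C_B$. By Lemma~\ref{lem:speh}, $f_{\MM,\xi}$ is left $N_B(\A)$-invariant. If $B\ne0$, then \eqref{eq:inner} vanishes because $\phi$ is cuspidal.

If $B=0$, then $n\le\dim\MM_1\le\dots\le\dim\MM_k\le n$. Hence all $A_j$ vanish, $\MM=\LL$, and we may take $\xi=1_n$. For this pair $H_{\MM,\xi}=U'\times N$ and $\psi_\xi=\psi'$. Integrating over $[U']\times[N]$ first gives \eqref{eq:unfold}. \qed

\section{The unramified computation}\label{sec:unr}

Fix $v\notin S$ and drop it from the notation. So $F$ is now a local field with integers $\OO$ and odd residue cardinality $q$, and groups stand for their $F$-points. Write $\chi_T=|\cdot|^\epsilon$, where $q^{2\epsilon}=1$. Put
\[
\zeta(t)=\frac1{1-q^{-t}},\qquad\zeta_n(t)=\prod_{i=0}^{n-1}\zeta(t-i),\qquad b_m(t)=\zeta(t)\prod_{i=1}^m\zeta(2t-2i).
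\]
Recall that $\zeta_n(t)$ is the sum of $(\text{index})^{-t}$ over the lattices contained in $\OO^n$, or equally over those containing it. For $x\in\Mat_{c\times l}(F)$ put
\[
\|x\|=[\OO^c+x\OO^l:\OO^c]=\vol\{p\in\OO^l:xp\in\OO^c\}^{-1}.
\]
If $g$ is symplectic and $\Lambda$ is the standard lattice, then $\|g\|=\|g^{-1}\|=\vol(\Lambda\cap g\Lambda)^{-1}$. We quote two classical Siegel series \cite{Ki}, \cite[\S\S13--15]{Shi}. For $n$ even and $\re t\gg0$,
\begin{align}
\int_{\Sym_n}\|z\|^{-t}\,dz&=\frac{\zeta(t-n)}{b_{n/2}(t)}\prod_{i=1}^{n/2}\zeta(2t-n-2i+1),\label{eq:siegel0}\\
c_T(t):=\int_{\Sym_n}\|z\|^{-t}\psi_T(\pm z)\,dz&=\frac{\zeta(t-\frac n2+\epsilon)}{b_{n/2}(t)}.\label{eq:siegelT}
\end{align}
We also have
\begin{equation}\label{eq:vanish}
\int_{\Sym_n}\|\mu^{-1}z\,\tp\mu^{-1}\|^{-t}\psi_T(\pm z)\,dz=0\qquad\text{if }\mu\OO^n\supsetneq\OO^n.
\end{equation}
Indeed, the first factor is invariant under translation by $\mu\,\Sym_n(\OO)\,\tp\mu$. The character $\psi_T$ is nontrivial on this lattice, since $|\det\mu|>1$ prevents $\tp\mu T\mu$ from being integral.

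\subsection{Integrals of the norm function}
Let $V=F^m\oplus F^m$ and $V'=X\oplus V\oplus Y$ be symplectic spaces, with $X=Y=F^c$ and standard lattices $\Lambda$ and $\Lambda'$. The stabilizer of $X$ in $\Sp(V')$ is $(\GL(X)\times\Sp(V))\ltimes R$. Its unipotent radical $R$ consists of the matrices $u(x,y,z)$ of \eqref{eq:u}, now with $x,y\in\Mat_{c\times m}$. For a self-dual lattice $L\subset V'$, let $L^\flat$ be the image of $L\cap(V\oplus Y)$ in $V$. It is self-dual by the Iwasawa decomposition.

\begin{lem}\label{lem:norm}
\textup{(a)} Let $p\in R\,\Sp(V)$ and $L=p\Lambda'$. For $g\in\Sp(V)$ and $a\in\GL(X)$ with integral entries,
\[
\|p^{-1}ag\|^{-1}=|\det a|\,\vol(L\cap Y)\,\vol(L^\flat\cap g\Lambda).
\]
\textup{(b)} Let $g=\mathrm{diag}(\delta,\tp\delta^{-1})\in\Sp(V)$, where $\delta$ has integral entries. If $\mu\OO^c=\OO^c+x\OO^m+y\OO^m$, then
\[
\|u(0,y,z)\,g\,u(x,0,0)\|=\|g\|\cdot\|(x,y)\|^2\cdot\|\mu^{-1}z\,\tp\mu^{-1}\|.
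\]
\end{lem}

\begin{proof}
(a) The left side is the volume of $L\cap(a\OO^c\oplus g\Lambda\oplus\tp a^{-1}\OO^c)$. The lattice $L$ contains $X(\OO)$, and its vectors have integral $Y$-coordinates. So this intersection is $a\OO^c\oplus(L\cap(g\Lambda\oplus Y))$. Now project the second summand to $V$.

(b) The inverse of the left side is the volume of the set of vectors $(p_1,\delta p_2,p_3,p_4)$ sent into $\Lambda'$ by both $u(0,y,z)$ and $u(-x,0,0)g^{-1}$. Let $M=\mu\OO^c$, with dual lattice $M^\vee$. Since $\delta$ is integral, the conditions are
\[
p_2,p_3\in\OO^m,\qquad p_4\in M^\vee,\qquad p_1-xp_2\in\OO^c,\qquad xp_2+yp_3+zp_4\in\OO^c.
\]
For fixed $p_4$, the admissible $(p_1,p_2,p_3)$ have volume $[M:\OO^c]^{-1}$ if $zp_4\in M$, and there are none otherwise. The $p_4\in M^\vee$ with $zp_4\in M$ have volume $[M:\OO^c]^{-1}\|\mu^{-1}z\,\tp\mu^{-1}\|^{-1}$. Finally $[M:\OO^c]=\|(x,y)\|$, and the Jacobian is $|\det\delta|=\|g\|^{-1}$.
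\end{proof}

For $\iota\in\Mat_{2m\times c}$, define a character of $R$ by $\psi^\iota(u(x,y,z))=\psi(\tr((x,y)\iota))$. Call $\iota$ \emph{primitive} if it is integral and has rank $c$ over the residue field. For $j\ge3$, the group $R_j$ acts in $\omega$ by $\psi^\iota$, where $\iota$ is the inclusion $X_{j-1}\subset V_{j-1}$.

\begin{lem}\label{lem:int}
Let $g\in\Sp(V)$ and $\re t\gg0$.

\textup{(a)} If $c=1$, then
\[
\int_R\|gr\|^{-t}\,dr=\frac{\zeta(t-1)\zeta(2t-2m-2)}{\zeta(t)\zeta(2t-2)}\,\|g\|^{1-t}.
\]

\textup{(b)} If $c=n$ and $\iota$ is primitive, then
\[
\int_R\|gr\|^{-t}\psi^\iota(r)\,dr=\begin{cases}\zeta(t-n)\,b_n(t)^{-1}\,\|g\|^{n-t}&\text{if $g\iota$ is integral,}\\0&\text{otherwise.}\end{cases}
\]

\textup{(c)} If $c=m=n$, so that $R=R_2$, then
\[
\int_R\|gr\|^{-t}\,\omega(gr)\Phi^0\,dr=c_T(t)\,\|g\|^{\frac n2-t-\epsilon}\,\Phi^0.
\]
The last integral converges both uniformly and in $L^2(\Mat_n)$.
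\end{lem}

\begin{proof}
The group $\Sp(V)(\OO)$ preserves primitivity and, in (c), fixes $\Phi^0$. By the Cartan decomposition we may therefore take $g$ as in Lemma~\ref{lem:norm}(b). Write $r=u(0,y\,\tp\delta^{-1},z)u(x,0,0)$. Then
\[
gr=u(0,y,z)\,g\,u(x,0,0),\qquad dr=\|g\|^c\,dx\,dy\,dz.
\]
Put $\mathbf x=(x,y)$ and $\iota'=\mathrm{diag}(1,\tp\delta^{-1})\iota$. Lemma~\ref{lem:norm}(b) and the substitution $z\mapsto\mu z\,\tp\mu$ give, for any $\iota$,
\begin{equation}\label{eq:split}
\int_R\|gr\|^{-t}\psi^\iota(r)\,dr=\|g\|^{c-t}\int_{\Sym_c}\|z\|^{-t}\,dz\int_{\Mat_{c\times2m}}\|\mathbf x\|^{c+1-2t}\psi(\tr\mathbf x\iota')\,d\mathbf x.
\end{equation}
Taking $\iota=0$ proves all the convergence claims. It also proves (a), because $\int_{F^l}\|x\|^{-w}dx=\zeta(w-l)/\zeta(w)$.

For (b), put $w=2t-n-1$ and write
\[
\zeta_n(w)\|\mathbf x\|^{-w}=\sum_{M\supset\OO^n}[M:\OO^n]^{-w}\,\mathbf 1(\mathbf x\OO^{2m}\subset M).
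\]
The term of $M$ contributes to the last integral in \eqref{eq:split} only if $\iota'M\subset\OO^{2m}$. This requires $\iota'$ to be integral, which happens exactly when $g\iota$ is integral. In that case $\iota'$ is primitive, since $\iota=\mathrm{diag}(1,\tp\delta)\iota'$ is. So only $M=\OO^n$ contributes, and the last integral equals $\zeta_n(w)^{-1}$. Multiplying by \eqref{eq:siegel0} gives (b).

For (c), integrate over $z$ first. By \eqref{eq:vanish} only integral $x$ and $y$ contribute. The value at $\xi$ is therefore
\[
c_T(t)\,\|g\|^{n-t}\,|\det\delta|^{\frac n2+\epsilon}\,\Phi^0(\xi\delta)\int_{\Mat_n(\OO)}\psi_T(2\xi\,\tp y)\,dy=c_T(t)\,\|g\|^{\frac n2-t-\epsilon}\,\Phi^0(\xi).\qedhere
\]
\end{proof}

For an unramified principal series $\sigma$ of $\Sp_{2m}$ with exponents $\lambda_1,\dots,\lambda_m$, the standard $L$-factor is $L(t,\sigma)=\zeta(t)\prod_i\zeta(t+\lambda_i)\zeta(t-\lambda_i)$.

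\begin{cor}[\cite{Bo,PSR87}]\label{cor:satake}
The function $\|\cdot\|^{-t}$ acts on the spherical vector of $\sigma$ by $L(t-m,\sigma)/b_m(t)$. The integral converges absolutely if $\re t-m>\max_i|\re\lambda_i|$.
\end{cor}

\begin{proof}
The normalized constant term of $\|\cdot\|^{-t}$ on $\GL_1\times\Sp_{2m-2}$ is invariant under $a\mapsto a^{-1}$. For $|a|\le1$, Lemmas~\ref{lem:norm}(a) and~\ref{lem:int}(a) show that it equals
\[
|a|^{-m}\int_R\|rag\|^{-t}\,dr=|a|^{t-m}\,\zeta(2t-2m)\,\frac{b_{m-1}(t-1)}{b_m(t)}\,\|g\|^{1-t}.
\]
Now use $\zeta(2w)\sum_{i\in\mathbb Z}q^{-|i|w-i\lambda}=\zeta(w+\lambda)\zeta(w-\lambda)$ with $w=t-m$, and induct on $m$. The same computation with real parameters gives the range of convergence.
\end{proof}

In particular, the function $D_t(h)=b_n(t+n)\|h\|^{-t-n}$ on $G$ is integrable for $\re t>n$, and it acts on the spherical vector of $\pi$ by $L(t,\pi)$.

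\begin{cor}\label{cor:descent}
Let $j\ge2$, $m=(j-1)n$, $h\in G$ and $\re w\gg0$. Then
\[
b_m(w+m)\int_{U_j}\|hu\|^{-w-m}\,\omega(hu)\Phi^0\,du=\frac{\zeta(w)}{b_{n/2}(w)}\,D_{w-\frac n2+\epsilon}(h)\,\Phi^0.
\]
\end{cor}

\begin{proof}
For $j\ge3$, write $U_j=U_{j-1}R_j$ and apply Lemma~\ref{lem:int}(b), noting that $GU_{j-1}$ fixes $X_{j-1}$ pointwise. Since $b_m(t)\zeta(t-n)/b_n(t)=b_{m-n}(t-n)$, the left side is the same for $j$ and for $j-1$. For $j=2$, apply Lemma~\ref{lem:int}(c) and the identity
\[
b_n(w+n)\,c_T(w+n)=\zeta\big(w+\tfrac n2+\epsilon\big)\prod_{i=0}^{n/2-1}\zeta(2w+2i)=\frac{\zeta(w)}{b_{n/2}(w)}\,b_n\big(w+\tfrac n2+\epsilon\big).\qedhere
\]
\end{proof}

\subsection{Unramified sections}
Let $s_1,\dots,s_k$ be complex variables, and put
\[
w_j=s_j+\tfrac{n+1}2,\qquad t_j=w_j+(j-1)n.
\]
Call $(s_j)$ \emph{dominant} if $\re s_1$ and all $\re(s_{j+1}-s_j)$ are large. For a lattice $M\subset\LL$, let $M^j$ be the image in $E_j$ of $M\cap(E_j\oplus\dots\oplus E_k)$. Put
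\[
\rho_{t_1,\dots,t_k}(M)=\prod_j\vol(M^j)^{t_j},\qquad J(M)=\int_{U'}\rho_{t_1,\dots,t_k}(uM)\psi'(u)\,du.
\]
Then $\rho$ is the spherical vector of the representation $I$ of $\GL(\LL)$ induced from $\bigotimes_j|\det|^{s_j+(kn+1)/2}$. Its Jacquet integral $J$ converges absolutely for dominant $(s_j)$.

\begin{lem}[cf.\ {\cite[Lemma 4.2]{LP}}]\label{lem:GL}
For each $M$, the product $W(M)=J(M)\prod_{i<j}\zeta_n(s_j-s_i+n)$ is a Laurent polynomial in the $q^{-s_j}$, and $W(\LL(\OO))=1$. Whenever $I$ is irreducible, $W$ is the spherical function attached to an element of $\Hom_{U'}(I,\psi'^{-1})$.
\end{lem}

\begin{proof}
Identify the $E_j$ with one another by the maps $e$ that define $\psi'$. This respects the standard lattices. Every $M$ is a $U'$-translate of a unique lattice $\bigoplus M_j$ with $M_j\subset E_j$. If $J(M)\ne0$, then $\psi'$ is trivial on the stabilizer of that lattice, so $M_1\subset\dots\subset M_k$.

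Put $Z=E_2\oplus\dots\oplus E_k$. Let $\rho'$ and $J'$ be the functions on lattices in $Z$ formed with the exponents $t_j-t_1$, so that $\rho(M)=\vol(M)^{t_1}\rho'(M\cap Z)$. The number of sublattices $L\subset M\cap Z$ with prescribed $L^j\subset M^j$ is $\prod_{j\ge2}[M^j:L^j]^{(j-2)n}$. Hence
\[
\rho(M)\prod_{j\ge2}\zeta_n(s_j-s_1+n)=\vol(M)^{t_1}\sum_{L\subset M\cap Z}\rho'(L).
\]
Take $M=\bigoplus M_j$ and $x\in\Hom(Z,E_1)$. A lattice $L\subset Z$ lies in $(1+x)M$ exactly when $L\subset M\cap Z$ and $xL\subset M_1$. Integrating over $x$ first therefore gives
\[
J(M)\prod_{j\ge2}\zeta_n(s_j-s_1+n)=\vol(M)^{t_1}\sum_{eM_1\subset L\subset M\cap Z}\vol\big(\Hom(L,M_1)\big)\,J'(L).
\]
A nonzero term has $M_1\subset L_2\subset\dots\subset L_k$, so $\vol(L)\ge\vol(M_1)^{k-1}$. Thus the sum is finite, and for $M=\LL(\OO)$ only $L=Z(\OO)$ occurs. The first assertion follows by induction on $k$.

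Fix a parameter at which $I$ is irreducible. By Cramer's rule, any flat section of $I$ is a combination of translates of $\rho$ whose coefficients are rational in the $q^{-s_j}$ and regular at that parameter. So the normalized Jacquet functional continues to it, which proves the second assertion.
\end{proof}

\subsection{The recursion in $k$}
For $1\le j\le k$, $g\in G_j$ and $h\in G$, put
\[
f^{(j)}(g)=\rho_{t_1,\dots,t_j}\big((E_1\oplus\dots\oplus E_j)\cap gV_j(\OO)\big),\qquad
\KK_j(h)=\int_{U_j}f^{(j)}(uh)\,\omega(uh)\Phi^0(1_n)\,du.
\]
The function $f^{(j)}$ is the spherical vector of the principal series $\sigma_j$ of $G_j$ with exponents $s_i+\frac{n-1}2-l$, where $i\le j$ and $0\le l<n$. For dominant $(s_i)$, the intertwining integral $\int_{U_j}|f^{(j)}(uh)|\,du$ converges. So does $\KK_j(h)$, since $\omega(u)$ preserves the supremum norm. We write $(A*D)(h)=\int_GA(h')D(h'^{-1}h)\,dh'$ and $D^T(h)=\int_{\Sym_n}D(\nn(z)h)\psi_T^{-1}(z)\,dz$.

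\begin{prop}\label{prop:rec}
For dominant $(s_i)$ and $j\ge2$,
\[
\KK_1=\frac{(D_{s_1+\frac12+\epsilon})^T}{b_{n/2}(w_1)},\qquad
\KK_j=\frac{\KK_{j-1}*D_{s_j+\frac12+\epsilon}}{b_{n/2}(w_j)\prod_{i<j}\zeta_n(s_j+s_i+n)\,\zeta_n(s_j-s_i+n)}.
\]
\end{prop}

\begin{proof}
It suffices to check the first formula at $h=\mm(a)$. Put $t=w_1+\frac n2+\epsilon$. Then $\KK_1(\mm(a))=|\det a|^t\Phi^0(a)$. If $\mu\OO^n=\OO^n+a\OO^n$, projection of $\nn(-z)V_1(\OO)\cap\mm(a)V_1(\OO)$ to $Y_1$ gives
\[
\|\nn(z)\mm(a)\|^{-1}=\vol(\OO^n\cap a\OO^n)\,|\det\mu|^{-1}\,\|\mu^{-1}z\,\tp\mu^{-1}\|^{-1}.
\]
By \eqref{eq:vanish}, it follows that $(D_{t-n})^T(\mm(a))=b_n(t)c_T(t)|\det a|^t\Phi^0(a)$. By \eqref{eq:siegelT}, $b_n(t)c_T(t)=b_{n/2}(w_1)$.

Now let $j\ge2$, $m=(j-1)n$ and $t=t_j=w_j+m$. For $p\in R_jG_{j-1}$, put $L=pV_j(\OO)$ and write $L^\flat=g'V_{j-1}(\OO)$. By definition, $f^{(j)}(p)=\vol(L\cap Y_j)^tf^{(j-1)}(g')$. By Lemma~\ref{lem:norm}(a), $\|g^{-1}p\|^{-1}=\vol(L\cap Y_j)\|g^{-1}g'\|^{-1}$ for $g\in G_{j-1}$. So Corollary~\ref{cor:satake} gives
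\begin{equation}\label{eq:pullback}
L(w_j,\sigma_{j-1})\,f^{(j)}(p)=b_m(t)\int_{G_{j-1}}f^{(j-1)}(g)\,\|g^{-1}p\|^{-t}\,dg.
\end{equation}
Define
\[
\BB(g,\Phi)=\int_{U_{j-1}}f^{(j-1)}(ug)\,\omega(u)\Phi(1_n)\,du.
\]
This is right $G_{j-1}(\OO)$-invariant in $g$. It satisfies $\BB(ug,\omega(u)\Phi)=\BB(g,\Phi)$ for $u\in U_{j-1}$, and $\BB(h,\omega(h)\Phi^0)=\KK_{j-1}(h)$. Write $\KK_j(h)$ as an integral over $p=uhr$, with $u\in U_{j-1}$ and $r\in R_j$. Insert \eqref{eq:pullback} and replace $g$ by $ug$ to obtain
\begin{equation}\label{eq:rec}
L(w_j,\sigma_{j-1})\,\KK_j(h)=b_m(t)\int_{G_{j-1}}\int_{R_j}\|g^{-1}hr\|^{-t}\,\BB\big(g,\omega(hr)\Phi^0\big)\,dr\,dg.
\end{equation}
The triple integral converges absolutely, by \eqref{eq:pullback} with real parameters.

We claim that the inner integral in \eqref{eq:rec} vanishes unless $g\in U_{j-1}G\cdot G_{j-1}(\OO)$. For $j=2$ there is nothing to prove. For $j\ge3$, the Iwasawa decomposition lets us take $g=uah'$, with $u\in U_{j-1}$, $h'\in G$ and $a=(a_i)\in\prod_{i=2}^{j-1}\GL(X_i)$. Suppose that the inner integral is nonzero. Since $R_j$ acts by $\psi^\iota$, Lemma~\ref{lem:int}(b) shows that $g^{-1}\iota$ is integral. This means $\OO^n\subset a_{j-1}\OO^n$.

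Moreover $\BB(ah',\cdot)\ne0$. The subgroups $\Hom(X_{i-1},X_i)$ $(3\le i<j)$ and $\{u(0,0,z)\}\subset R_2$ of $U_{j-1}$ commute with $h'$ and act in $\omega$ by scalars. By the invariance of $\BB$, the scalar is $1$ for every such element $b$ with $a^{-1}ba$ integral. Hence $a_i\OO^n\subset a_{i-1}\OO^n$, and $\tp a_2Ta_2$ is integral. Altogether,
\[
\OO^n\subset a_{j-1}\OO^n\subset\dots\subset a_2\OO^n\qquad\text{and}\qquad|\det a_2|\le1.
\]
So every $a_i$ lies in $\GL_n(\OO)$, which proves the claim.

We may thus integrate in \eqref{eq:rec} over $g=u^{-1}h'$, with measure $du\,dh'$. As $u$ and $r$ vary, $uhr$ runs through $hU_j$. The right side of \eqref{eq:rec} becomes
\[
\int_G\BB\Big(h',\ \omega(h')\,b_m(t)\int_{U_j}\|h'^{-1}hu\|^{-t}\,\omega(h'^{-1}hu)\Phi^0\,du\Big)\,dh'.
\]
By Corollary~\ref{cor:descent}, this equals $\zeta(w_j)b_{n/2}(w_j)^{-1}(\KK_{j-1}*D_{s_j+\frac12+\epsilon})(h)$. It remains to divide by
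\[
L(w_j,\sigma_{j-1})=\zeta(w_j)\prod_{i<j}\zeta_n(s_j+s_i+n)\,\zeta_n(s_j-s_i+n).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unr}}
Put $s_j=s+\nu_j+\epsilon$ and
\[
\mathcal D_s=D_{s+\frac12+\nu_1}*\dots*D_{s+\frac12+\nu_k},\qquad
d=\prod_jb_{n/2}(w_j)\prod_{i<j}\zeta_n(s_i+s_j+n).
\]
In $\KK_k$, write $U=U'U^0$ and integrate over $U'$ first. This produces $J$. When we pass from $J$ to $W$, the factors $\zeta_n(s_j-s_i+n)$ of Lemma~\ref{lem:GL} cancel those of Proposition~\ref{prop:rec}. So for dominant $(s_j)$,
\begin{equation}\label{eq:final}
\int_{U^0}\omega(uh)\Phi^0(1_n)\,W\big(\LL\cap uhV_k(\OO)\big)\,du=d^{-1}\,(\mathcal D_s)^T(h).
\end{equation}

Fix $h$. The variable $s$ enters $W(M)$ only through the factor $\vol(M)^s$. The function $u\mapsto\vol(\LL\cap uhV_k(\OO))$ is comparable to $\|u\|^{-1}$ on $U^0$, so its level sets are compact. By Lemma~\ref{lem:GL}, the left side of \eqref{eq:final} is therefore a Laurent series in $q^{-s}$ whose coefficients are Laurent polynomials in the $q^{-\nu_j}$. The same holds for the right side, which is a power series in the $q^{-s_j}$, convergent when all $\re s_j>n$. The coefficients agree on an open set of $(\nu_j)$, hence for all $(\nu_j)$.

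Now choose the $\nu_j$ so that $\tau$ is induced from the characters $|\cdot|^{\nu_j}$. By (S1), (S2) and Lemma~\ref{lem:GL}, we have $W(\LL\cap gV_k(\OO))=f^0_{v,s}(g)$. By Corollary~\ref{cor:satake}, $\mathcal D_s$ acts on the spherical vector of $\pi$ by $\prod_jL(s+\frac12+\nu_j,\pi)=L(s+\frac12,\pi\times\tau)$. Also
\[
d=\prod_j\Big(\zeta\big(s_j+\tfrac{n+1}2\big)\prod_{r=1}^{n/2}\zeta(2s_j+2r-1)\Big)\prod_{i<j}\prod_{r=1}^n\zeta(s_i+s_j+r),
\]
which is the factor $d_v(s)$ of \eqref{eq:d}. This proves \eqref{eq:unr} as an identity of series.

Finally, both sides converge absolutely in a half-plane independent of $v$. On the right, unitarity of $\tau$ bounds the $\re\nu_j$ independently of $v$. On the left, take a global section with $f_{W,s}(1)\ne0$. The integral of $|f^0_{v,s}(uh)|$ over $U^0(F_v)$ is then a factor of
\[
\int_{U^0(\A)}|f_{W,s}(uh)|\,du\le\int_{[U]}\sum_\gamma|f_s(\gamma uh)|\,du,
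\]
which is finite wherever the Eisenstein series converges absolutely. \qed

\end{document}
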